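\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Nw}{\mathsf N^{\mathrm w}}
\newcommand{\Npl}{\mathsf N^{\mathrm{pl}}}
\newcommand{\Nnp}{\mathsf N^{\mathrm{np}}}
\newcommand{\Kb}{K^{\mathrm{bin}}}
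\newcommand{\meet}{{\wedge}}

\title{On reconstructing trees from random edge contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many independent random edge contractions of an unknown rooted tree with $n$ edges are needed to recover it. For plane trees, Poisson sampling along the contour shows that the problem is equivalent to trace reconstruction of binary words, so that quasipolynomially many contractions suffice. For non-plane trees, the answer lies between $\exp(c\sqrt n)$ and $\exp(Cn^{3/4}\log^2n)$. We also show that the number of sampled leaves needed to determine every rooted binary tree with $n$ leaves lies between $\sqrt n$ and $Cn^{3/4}\log n$. The earlier bounds were logarithmic and linear.
\end{abstract}

\section{Introduction}

Suppose that somebody holds a rooted tree with $n$ edges, keeps each edge independently with probability $p\in(0,1)$, contracts the others, and shows us the result, which is called a \emph{trace}. How many independent traces must we see before we can name the tree? Of the order of $p^{-n}$ are enough, since one of them is then likely to be the tree itself. A single trace usually tells a path from a star. But a tree may also spell out a binary word by a row of small subtrees, and then the question contains the trace reconstruction problem for words \cite{BKKM}. The answer turns out to depend on whether the children of a vertex are ordered. Informally, Theorems~\ref{th:plane} and~\ref{th:nonplane} below say the following.

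\begin{theorem*}
Plane trees are as hard to reconstruct as words, and no harder; in particular, quasipolynomially many traces suffice. For non-plane trees, the number of traces needed is a stretched exponential in $n$.
\end{theorem*}

Traces of trees were introduced by Davies, R\'acz and Rashtchian \cite{DRR}, who call random contraction the \emph{tree edit distance model}. In their work and in \cite{BR}, the tree is plane, its shape is known, and the task is to find labels on its vertices. Maranzatto \cite{Mar} reduced that task to the problem for words and raised the question of recovering an unknown shape. He observed that this is at least as hard as reconstructing words. His upper bound is proved for ``fuzzy'' trees, in which a vertex whose children are all leaves has very many of them. To our knowledge, no subexponential bound had been proved for arbitrary trees, plane or not.

There is also a deterministic form of the question, in which one is given the exact law of the tree induced by $k$ random points and asks how large $k$ must be. Clifton et al.\ \cite{Decks} posed it for the leaves of a rooted binary tree, that is, of a phylogenetic tree shape. Their lower bound on $k$ is of order $\log n$, and their upper bound uses samples of $n-1$ leaves. We show that $k$ lies between two powers of $n$ with exponents in $(0,1)$.

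Our method comes from the work of H\'enard and Maillard \cite{HM} on infinite random trees whose law is preserved by contraction. They replace contraction by Poisson sampling from a metric tree \cite[Section~4]{HM}. They then show that the law of the sample determines the metric tree, because distances can be read off the ancestral order by counting further sample points \cite[Section~2]{HM}. Both steps are asymptotic there, and we use exact finite versions of them. The first, applied to the contour, solves the plane case in a few lines. The second is the basis of the much longer argument in the non-plane case, where we have to count the sample points that are spent.

\subsection*{Definitions and statements of the results}

All trees are finite, rooted and unlabelled. A tree is \emph{plane} if the children of each vertex are ordered, and \emph{non-plane} otherwise. Isomorphic trees are identified. We write $u\preceq v$ if $u$ is an ancestor of $v$, where $u=v$ is allowed, and $T_v$ for the subtree formed by $v$ and its descendants.

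To contract the edge between $v$ and its parent means to remove $v$ and to put its children in its place, in their original order if the tree is plane. The ancestral order between the other vertices does not change. A \emph{$p$-trace} of a tree is obtained by keeping each edge independently with probability $p$ and contracting the others. A $p$-trace of a word is obtained by keeping each letter independently with probability $p$ and deleting the others.

\begin{definition}
Let $\Npl(n,p)$ be the least $N$ for which some randomized estimator recovers every plane tree with $n$ edges from $N$ independent $p$-traces, with probability at least $2/3$. Define $\Nnp(n,p)$ in the same way for non-plane trees with $n$ edges, and $\Nw(n,p)$ for binary words of length $n$.
\end{definition}

It is convenient to write $p_\lambda=1-e^{-\lambda}$.

\begin{theorem}
\label{th:plane}
For all $n\ge2$ and $\lambda>0$,
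\[
\Nw(\lfloor n/2\rfloor,p_{2\lambda})\le \Npl(n,p_\lambda)\le \Nw(2n,p_{\lambda/2}).
\]
\end{theorem}

The first inequality is a variant of the one in \cite{Mar}; the new part is the second. Burudgunte, Valiant and Wang \cite{BVW} proved that $\Nw(n,p)\le\exp(p^{-7/3}(\log_2n)^c)$ for all $n\ge2$ and all $p$, with an absolute constant $c$. Since $p_{\lambda/2}\ge p_\lambda/2$, we obtain:

\begin{corollary}
For all $n\ge2$ and $p\in(0,1)$, we have $\Npl(n,p)\le\exp\big((2/p)^{7/3}(\log_22n)^c\big)$.
\end{corollary}

Other bounds for words carry over in the same way. For fixed $p$, those of the preprints \cite{OAlow,OAup} place $\Npl(n,p)$ between $n^{\Omega(\log\log n)}$ and $\exp(O((\log n)^3(\log\log n)^6))$. Once the order of the children is forgotten, the behaviour is very different.

\begin{theorem}
\label{th:nonplane}
For every $p\in(0,1)$ there are $c,C>0$ such that, for all large $n$,
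\[
\exp(c\sqrt n)\le\Nnp(n,p)\le\exp(Cn^{3/4}\log^2n).
\]
\end{theorem}

We deduce the upper bound from the deterministic problem. For a non-plane tree $T$, let $\cC(T,k)$ be the tree obtained by keeping a uniformly chosen set of $k$ edges and contracting the others. A non-plane tree is \emph{binary} if each vertex has zero or two children. A nonempty set of leaves of a binary tree \emph{induces} a binary tree, whose vertices are these leaves and their most recent common ancestors.

\begin{definition}
Let $K(n)$ be the least $k$ such that the law of $\cC(T,k)$ determines $T$ among non-plane trees with $n$ edges. Let $\Kb(n)$ be the least $k$ such that the law of the tree induced by a uniformly chosen set of $k$ leaves determines $T$ among binary trees with $n$ leaves.
\end{definition}

Thus $\Kb(n)$ is the \emph{multideck reconstruction number} $R^{(m)}(n)$ of \cite{Decks}.

\begin{theorem}
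\label{th:decks}
There is an absolute constant $C$ such that, for all $n\ge4$,
\[
\tfrac12\sqrt n<K(n)\le Cn^{3/4}\log n
\qquad\text{and}\qquad
\sqrt n<\Kb(n)\le Cn^{3/4}\log n.
\]
\end{theorem}

We do not determine the exact exponent in Theorems~\ref{th:nonplane} and~\ref{th:decks}.

\begin{remark}
A rooted forest is determined by its comparability graph, and contraction corresponds to passing to an induced subgraph. The bounds on $K$ and $\Nnp$ therefore also apply to the reconstruction of these graphs, called \emph{trivially perfect}, from their induced subgraphs. Arbitrary graphs need exponentially many traces \cite{MS}. Sublinear sample sizes and subexponential numbers of traces were known to suffice for the degree sequence \cite{GJST,GGY}.
\end{remark}

\subsection*{Overview of the paper}

Theorem~\ref{th:plane} is proved in Section~\ref{sec:plane}. From then on, all trees are non-plane.

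In Section~\ref{sec:heights} we study linear combinations of the numbers of copies of small trees. The main point is that a polynomial of degree $d$ in the height of a branch point costs only $O(d)$ further sample points. Few branch points carry two large subtrees, so the height of such a point can be identified exactly.

Section~\ref{sec:interpolation} is the core of the paper. We show that every function on a family of large trees of total size $S$ is a linear combination of counts of trees of size $O(S^{3/4}\log S)$. We need this only for families of two trees, but the induction passes through larger ones. It uses a combinatorial lemma which is proved in the appendix.

In Section~\ref{sec:examples} we construct pairs of trees which are hard to tell apart, and in Section~\ref{sec:proofs} we derive Theorems~\ref{th:nonplane} and~\ref{th:decks}.

\section{Plane trees: proof of Theorem~\ref{th:plane}}
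\label{sec:plane}

Walk around a plane tree $T$ with $n$ edges, writing $1$ for each step away from the root and $0$ for each step towards it. The resulting \emph{contour word} $w(T)$ has length $2n$ and determines $T$. Each edge contributes two letters, and contracting the edge deletes exactly these two. The contour word of a trace is not a trace of $w(T)$, because letters disappear in pairs, and the pairing is what we are trying to find. The following lemma removes this dependence. A similar splitting of the retention event is used in \cite{BVW} to simulate several traces of a word from a single one.

\begin{lemma}
\label{lem:contour}
There is a Markov kernel from plane trees to words, depending only on $\lambda$, which maps a $p_\lambda$-trace of $T$ to a $p_{\lambda/2}$-trace of $w(T)$, for every plane tree $T$.
\end{lemma}

\begin{proof}
Take a Poisson process of rate $\lambda/2$ on $(0,2n]$. Say that the $i$-th letter of $w(T)$ is \emph{hit} if there is a point in $(i-1,i]$, and that an edge is hit if at least one of its two letters is. The letters which are hit form a $p_{\lambda/2}$-trace of $w(T)$. Different edges own disjoint pairs of intervals, so contracting the edges which are not hit gives a $p_\lambda$-trace $T'$ of $T$.

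Condition on the set of edges which are hit, and put $q=p_{\lambda/2}$. Independently for each of these edges, only its first letter is hit, only its second letter is hit, or both are, with respective probabilities
\[
q(1-q)/p_\lambda,\qquad q(1-q)/p_\lambda,\qquad q^2/p_\lambda .
\]
The required kernel makes this choice for each edge of $T'$ and keeps the chosen letters of $w(T')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
For the second inequality, apply Lemma~\ref{lem:contour} to each trace and reconstruct $w(T)$.

For the first, encode a word of length $\lfloor n/2\rfloor$ by attaching to a root, from left to right, a block of two leaves for each letter $0$ and a path of two edges for each letter $1$. If $n$ is odd, attach one more leaf at the end. This encoding is injective. A block disappears entirely from a $p_\lambda$-trace with probability $e^{-2\lambda}$. Given a $p_{2\lambda}$-trace of the word, replace each letter by an independent $p_\lambda$-trace of its block, conditioned to contain an edge, and keep the extra leaf with probability $p_\lambda$. This gives a $p_\lambda$-trace of the tree, so an estimator for trees yields one for words.
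\end{proof}

\section{Pattern counts: reading heights from a sample}
\label{sec:heights}

We treat the two parts of Theorem~\ref{th:decks} together. Everything in this section and the next holds in both of the following models.
\begin{itemize}
\item In the \emph{vertex model}, trees are arbitrary non-plane trees. The \emph{atoms} of $T$ are its vertices, including the root. For a set $A$ of atoms, $T[A]$ is the forest on $A$ whose ancestral order is the restriction of $\preceq$.
\item In the \emph{leaf model}, trees are binary. The atoms of $T$ are its leaves, and $T[A]$ is the binary tree induced by $A$.
\end{itemize}
The \emph{size} $|T|$ is the number of atoms. In both models, $|T_v|$ decreases strictly from parent to child. The \emph{meet} $\meet A$ of a nonempty set $A$ of atoms is its most recent common ancestor. We call $A$ \emph{connected} if $T[A]$ is a tree. This always holds in the leaf model, and it means that $\meet A\in A$ in the vertex model.

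A \emph{copy} of a tree $U$ in $T$ is a set $A$ with $T[A]=U$, and $c_U(T)$ is the number of copies. Clearly,
\begin{equation}
\label{eq:triangular}
c_U(T)=\mathbf 1_{T=U}\qquad\text{if }|T|\le|U|.
\end{equation}
For an integer $\tau\ge0$ and a real number $k$, define the space of functions
\[
\cA^\tau_k=\operatorname{span}\{c_U:\tau<|U|\le k\}.
\]
We call its elements functions of \emph{degree} at most $k$ in $\cA^\tau$. By \eqref{eq:triangular}, an element of $\cA^0_k$ lies in $\cA^\tau_k$ if and only if it vanishes on all trees of size at most $\tau$.

A \emph{mark} is a set consisting of one vertex in the vertex model, and of two leaves in the leaf model. Marks are connected. Let $\omega(v)$ be the number of marks with meet $v$. This number depends only on $T_v$, and it is positive if $|T_v|\ge2$. We define the \emph{height} of $v$ as
\[
h(v)=\sum_{u\preceq v}\omega(u).
\]
The second part of the next lemma is our finite version of the recovery of distances from the ancestral order in \cite{HM}.

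\begin{lemma}
\label{lem:counting}
Let $U_1,\dots,U_r$ be trees of total size $k$, at least one of which has size larger than $\tau$. Consider the tuples $(A_1,\dots,A_r)$ in which $A_i$ is a copy of $U_i$ in $T$. Call such a tuple admissible if it satisfies some fixed condition that depends only on which of the relations $\meet A_i\preceq\meet A_j$ hold.
\begin{enumerate}
\item If the condition implies that one of the $\meet A_i$ is an ancestor of all the others, then the number of admissible tuples, as a function of $T$, lies in $\cA^\tau_k$.
\item For any condition, and any polynomial $P$ of degree at most $d$ with $P(0)=0$, the sum of $P\big(h(\meet(A_1\cup\dots\cup A_r))\big)$ over admissible tuples lies in $\cA^\tau_{k+2d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the union $B$ of an admissible tuple is connected, and $\tau<\#B\le k$. The trees induced by connected subsets of $B$, and the ancestral relations between their meets, can be read from $T[B]$. So the number of admissible tuples with union $B$ depends only on $T[B]$. Summing over $B$ proves the first part.

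For the second part, we may take $P(x)=x^j$ with $1\le j\le d$. The summand is then the number of $j$-tuples of marks whose meets are ancestors of every $\meet A_i$. Append these marks to the tuple. Their meets lie on one ancestral line, so one of them is an ancestor of all the meets in the extended tuple. Now apply the first part.
\end{proof}

For the rest of this section, fix an integer $\tau\ge1$. A tree is \emph{big} if its size exceeds $\tau$, and \emph{small} otherwise. We use the same words for a vertex $v$, according to the size of $T_v$. A \emph{fork} is a vertex with at least two big children. Let $H(T)$ be the set of heights of the forks of $T$, and let $H(\fF)$ be the union of these sets over a family $\fF$ of trees. All these heights are positive. The minimal big subtrees of $T$ are disjoint and at least as numerous as the forks, so
\begin{equation}
\label{eq:forks}
\#H(T)\le|T|/\tau.
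\end{equation}

\begin{lemma}
\label{lem:product}
Let $\fF$ be a finite family of trees. Let $f_0\in\cA^{\tau'}_{k_0}$ with $\tau'\ge\tau$, and let $f_i\in\R+\cA^\tau_{k_i}$ for $1\le i\le r$, where all $k_i\ge0$. Then $f_0f_1\cdots f_r$ agrees on $\fF$ with a function in $\cA^{\tau'}$ of degree at most $k_0+\dots+k_r+2\#H(\fF)$.
\end{lemma}

\begin{proof}
After expanding, we may assume that $f_i=c_{U_i}$ for all $i$, where every $U_i$ is big and $|U_0|>\tau'$. The product counts tuples of copies $(A_0,\dots,A_r)$. The tuples in which one meet is an ancestor of all the others are covered by the first part of Lemma~\ref{lem:counting}.

For any other tuple, the meet $v$ of the union differs from every $\meet A_i$. So each $A_i$ lies in the subtree of a child of $v$, and at least two children occur. These children are big, hence $v$ is a fork. The polynomial $P(x)=1-\prod_{t\in H(\fF)}(1-x/t)$ vanishes at $0$ and equals $1$ on $H(\fF)$. On $\fF$, the number of these tuples is therefore the sum of $P(h(v))$ over them, and the second part of Lemma~\ref{lem:counting} applies.
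\end{proof}

Let $W(T)$ be the number of connected sets of $\tau+1$ atoms of $T$. Then $W\in\cA^\tau_{\tau+1}$, and
\begin{equation}
\label{eq:W}
\binom{|T|-1}{\tau}\le W(T)\le\binom{|T|}{\tau+1}\le|T|\binom{|T|-1}{\tau}.
\end{equation}
In the vertex model, the first inequality comes from the sets containing the root. In particular, $W(T)>0$ if and only if $T$ is big.

Let $V(T)$ be the number of ordered pairs of connected sets of $\tau+1$ atoms whose meets are incomparable. Both sets of such a pair lie in subtrees of big children of the root. Hence, for a big child $u$ of a vertex $v$,
\begin{equation}
\label{eq:V}
V(T_v)>V(T_u)\ \text{ if $v$ is a fork},\qquad V(T_v)=V(T_u)\ \text{ otherwise}.
\end{equation}
For $f\in\cA^\tau_k$, put
\[
\Lambda_f(v)=\sum_{u\text{ child of }v}f(T_u)\big(V(T_v)-V(T_u)\big).
\]
Since $f$ vanishes on small trees, $\Lambda_f(v)=0$ unless $v$ is a fork.

\begin{lemma}
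\label{lem:level}
Let $\fF$ be a finite family of trees, $f\in\cA^\tau_k$ and $t\ge1$. The function
\[
T\mapsto\sum_{v:\,h(v)=t}\Lambda_f(v)
\]
agrees on $\fF$ with a function in $\cA^\tau$ of degree at most $k+2\tau+2+2\#H(\fF)$.
\end{lemma}

\begin{proof}
We may assume that $f=c_U$. Consider the triples $(A,B,B')$ in which $A$ is a copy of $U$, the pair $(B,B')$ is counted by $V(T)$, and $\meet A$ is not a common ancestor of $\meet B$ and $\meet B'$. The last requirement says that $\meet A$ differs from the meet $v$ of $A\cup B\cup B'$. Equivalently, $A$ lies in $T_u$ for a child $u$ of $v$, while $B\cup B'$ lies in $T_v$ but not in $T_u$. So exactly $\Lambda_f(v)$ of these triples have meet $v$.

Choose a polynomial $P$ of degree at most $\#H(\fF)$ with $P(0)=0$ and $P(x)=\mathbf 1_{x=t}$ for $x\in H(\fF)$. On $\fF$, our function equals $\sum_vP(h(v))\Lambda_f(v)$, and Lemma~\ref{lem:counting} applies.
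\end{proof}

We next collect some data about a tree which are cheap to compare.

\begin{definition}
The \emph{profile} of a tree $T$ consists of the set $H(T)$ and of the integers
\[
a^\varphi_T(s)=\sum_{v:\,|T_v|=s}\omega(v)\varphi(v),\qquad s>\tau,
\]
where $\varphi(v)$ is any one of $1$, $W(T_v)$, $V(T_v)$, or $\sum_{u\text{ child of }v}c_U(T_u)$ with $U$ a small tree.
\end{definition}

The profile of a big tree determines its size, which is the largest $s$ with $a_T^1(s)>0$. We compare profiles through their moments, as Krasikov and Roditty \cite{KR} did for words. This relies on the following theorem of Borwein, Erd\'elyi and K\'os \cite{BEK}.

\begin{fact}
\label{fact:BEK}
There is an absolute constant $C$ such that a polynomial $\sum_{s=0}^mb_sz^s$ with $b_0\ne0$ and $|b_s|\le1$ for all $s$ vanishes at $z=1$ to order at most $C\sqrt{m(1-\log|b_0|)}$.
\end{fact}

From here to the end of Section~\ref{sec:interpolation}, the constants implied by $O(\cdot)$ are absolute.

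\begin{lemma}
\label{lem:profile}
Let $T$ and $T'$ be big trees of size at most $m$ with different profiles. Then $g(T)\ne g(T')$ for some $g$ in $\cA^\tau$ of degree $O(E)$, where
\begin{equation}
\label{eq:E}
E=\tau+m/\tau+\sqrt{m\tau\log m}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that some $t$ lies in exactly one of $H(T)$ and $H(T')$. By \eqref{eq:V}, $\Lambda_W$ is positive at forks. So Lemma~\ref{lem:level} with $f=W$ and $\fF=\{T,T'\}$ gives the required function, by \eqref{eq:forks}.

Otherwise, there is a $\varphi$ for which the integers $b_s=\binom s{\tau+1}\big(a_T^\varphi(s)-a_{T'}^\varphi(s)\big)$, $\tau<s\le m$, are not all zero. There are at most $m^2$ marks and $\varphi\le m^{2\tau+2}$, so $|b_s|\le m^{3\tau+5}$. Divide $\sum_sb_sz^s$ by $m^{3\tau+5}$ and by its lowest power of $z$, and apply Fact~\ref{fact:BEK}. It follows that $\sum_sb_ss^j\ne0$ for some $j=O(\sqrt{m\tau\log m})$. Hence $T$ and $T'$ are separated by
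\[
g(T)=\sum_v\omega(v)\binom{|T_v|}{\tau+1}|T_v|^j\varphi(v).
\]
This is a linear combination of the sums $\sum_v\omega(v)|T_v|^i\varphi(v)$ with $i\le j+\tau+1$. Such a sum counts tuples made of a mark, $i$ single atoms, and at most two connected sets of at most $\tau+1$ atoms each, where the meet of the mark is an ancestor of all the other meets. By Lemma~\ref{lem:counting}, $g\in\cA^0_{j+3\tau+5}$. Since $g$ vanishes on small trees, it lies in $\cA^\tau_{j+3\tau+5}$.
\end{proof}

\section{Pattern counts: interpolation on a family of trees}
\label{sec:interpolation}

A \emph{family} is a finite set of distinct trees, and its \emph{total size} is the sum of their sizes. A space of functions \emph{interpolates} on a family if every real function on the family is the restriction of one of its elements. This section is devoted to the following result.

\begin{proposition}
\label{prop:interpolation}
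There is an absolute constant $C_0$ with the following property. Let $j\ge0$ be an integer, $S\ge1$ and $\tau=\lceil S^{1/4}\rceil$. Let $\fF$ be a family of total size at most $S$ whose members have sizes in $(\tau,(4/3)^j]$. Then $\cA^\tau_k$ interpolates on $\fF$ for
\[
k=S^{3/4}(\log S+C_0j).
\]
\end{proposition}

We cut each of the largest trees along a path, in the manner of a heavy path decomposition \cite{ST}, and apply induction to the pieces. The path is chosen by means of $W$, which lies in $\cA^\tau$, whereas the size does not.

Fix $S_0\ge3$ such that $S(2/3)^\tau<1$ and $\tau<S^{3/4}/2$ whenever $S\ge S_0$ and $\tau=\lceil S^{1/4}\rceil$. Take such $S$ and $\tau$, and an integer $m$ with $S^{3/4}\le m\le S$. Call a tree $X$ \emph{heavy} if
\[
W(X)>\theta:=\max\{W(Y):|Y|\le m/2\},
\]
and call a vertex $v$ heavy if $T_v$ is. If $|X|>3m/4$ and $|Y|\le m/2$, then \eqref{eq:W} gives $W(Y)\le S(2/3)^\tau W(X)<W(X)$. Therefore
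\begin{equation}
\label{eq:heavy}
|X|>3m/4\ \Longrightarrow\ X\text{ is heavy}\ \Longrightarrow\ |X|>m/2.
\end{equation}

Let $T$ be a heavy tree of size at most $m$. Ancestors of heavy vertices are heavy, and any two heavy vertices are comparable by \eqref{eq:heavy}. The \emph{spine} of $T$ is the following path. It starts at the root and moves to the heavy child if there is one. If there is none, it moves to the big child if there is exactly one, and stops otherwise. The spine consists of big vertices and contains all the heavy ones. Heights increase strictly along it.

A \emph{branch} is a big subtree $T_u$, where $u$ is off the spine and its parent $v$ is on the spine. In this case $v$ is a fork, and we say that the branch is attached at height $h(v)$. Branches are disjoint and not heavy. Every big vertex lies on the spine or in a branch. We put
\[
y_{t,X}(T)=\#\{\text{branches of $T$ equal to $X$ and attached at height }t\}.
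\]

We need three lemmas. In the first two, $\fG$ is a family of heavy trees of size at most $m$ which all have the same profile.

\begin{lemma}
\label{lem:determine}
The map $T\mapsto(y_{t,X}(T))_{t,X}$ is injective on $\fG$.
\end{lemma}

The second lemma says that, in order to count branches, we only have to pay for those whose number varies.

\begin{lemma}
\label{lem:branches}
Let $\cX$ be the set of pairs $(t,X)$ for which $y_{t,X}$ is not constant on $\fG$. Suppose that $\cA^\tau_k$ interpolates on the family of the trees $X$ occurring in $\cX$. Then every $y_{t,X}$ agrees on $\fG$ with an element of $\R+\cA^\tau_{k'}$, where $k'=k+3\tau+3+4m/\tau$.
\end{lemma}

The third will be applied to the vectors of branch counts.

\begin{lemma}
\label{lem:isolate}
Let $I$ be a finite set with positive weights $(w_x)_{x\in I}$. Let $R\subset\{0,1,2,\dots\}^I$ be a set of $N\ge1$ vectors, each satisfying $\sum_xw_xy_x\le1$. For $R'\subset R$, let $\sigma(R')$ be the total weight of the coordinates which are not constant on $R'$. Then there are sets $R=R_0\supsetneq R_1\supsetneq\dots\supsetneq R_r$ with $\#R_r=1$, and affine functions $\ell_0,\dots,\ell_{r-1}$, such that
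\[
R_{i+1}=\{y\in R_i:\ell_i(y)\ne0\}\quad\text{for all }i<r,
\qquad\text{and}\qquad
\sum_{i<r}\sigma(R_i)^{3/4}\le N^{3/4}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:interpolation}]
We use induction on $j$, for all $S$ at once. For $j=0$ the family is empty, so let $j\ge1$. By duality, it suffices to show that for every nonzero $\mu:\fF\to\R$ there is an $f\in\cA^\tau_k$ with $\sum_T\mu(T)f(T)\ne0$. We then say that $f$ \emph{detects} $\mu$. After shrinking $\fF$, we may assume that $\mu$ vanishes nowhere.

Let $U$ be a largest tree in $\fF$ and $m=|U|$. By \eqref{eq:triangular}, $c_U$ detects $\mu$. This suffices if $m\le S^{3/4}\log S$, and also if $S<S_0$, provided that $C_0\ge S_0$. So we assume that $S\ge S_0$ and $m>S^{3/4}\log S$, and use the definitions above. Let $N\ge1$ be the number of heavy trees in $\fF$. Then $N\le2S/m\le 2S^{1/4}$ and $\tau\le2S^{1/4}$. With $E$ as in \eqref{eq:E}, this and \eqref{eq:forks} give
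\begin{equation}
\label{eq:overhead}
NE\le4S^{1/2}+2S^{3/4}+2S\sqrt{\frac{\tau\log S}{m}}\le9S^{3/4},
\qquad\#H(\fF)\le S^{3/4}.
\end{equation}
Put $L=\log S+C_0(j-1)$. We will detect $\mu$ by a function in $\cA^\tau$ of degree at most $S^{3/4}L+O(S^{3/4})$, with an implied constant independent of $C_0$. This completes the induction if $C_0$ is large enough.

\emph{First case: some tree in $\fF$ is not heavy.} Let $Q=\prod_T(W-W(T))$, where the product runs over the heavy trees of $\fF$. The function $\mu Q$ vanishes on the heavy trees of $\fF$ and nowhere else on $\fF$. By \eqref{eq:heavy}, its support consists of trees of size at most $3m/4\le(4/3)^{j-1}$. By induction, it is detected by some $f$ in $\cA^\tau$ of degree at most $S^{3/4}L$. So $fQ$ detects $\mu$. By Lemma~\ref{lem:product} and \eqref{eq:overhead}, $fQ$ agrees on $\fF$ with a function in $\cA^\tau$ of the required degree.

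\emph{Second case: all trees in $\fF$ are heavy.} We first adapt the induction hypothesis to our value of $\tau$. Let $\fB$ be a family of total size at most $\sigma\in[1,S]$ whose members have sizes in $(\tau,3m/4]$. We claim that
\begin{equation}
\label{eq:lift}
\cA^\tau_\kappa\text{ interpolates on $\fB$ for }\kappa=\sigma^{3/4}(L+2)+\tau+1.
\end{equation}
Indeed, let $F$ be a function on $\fB$ and let $\tau_0=\lceil\sigma^{1/4}\rceil\le\tau$. By induction, $F/W$ is the restriction of some $f$ in $\cA^{\tau_0}$ of degree at most $\sigma^{3/4}L$. Apply Lemma~\ref{lem:product} to the product $Wf$, with $(\tau_0,\tau)$ in place of $(\tau,\tau')$. For the threshold $\tau_0$, there are at most $\sigma/\tau_0\le\sigma^{3/4}$ fork heights in $\fB$. This proves \eqref{eq:lift}.

Choose a profile which occurs in $\fF$, and let $\fG_0$ consist of the trees of $\fF$ with this profile. They have a common size $m_0$, and $m_0\#\fG_0\le S$. By Lemma~\ref{lem:determine}, we may identify them with their vectors of branch counts. Apply Lemma~\ref{lem:isolate}, giving the coordinate $(t,X)$ the weight $|X|/m_0$. We obtain families $\fG_0\supsetneq\dots\supsetneq\fG_r=\{T_*\}$ and affine functions $\ell_i$ of the branch counts. Let $\sigma_i$ be the sum of $|X|$ over the pairs $(t,X)$ for which $y_{t,X}$ is not constant on $\fG_i$. Then
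\begin{equation}
\label{eq:sum}
\sum_{i<r}\sigma_i^{3/4}\le(m_0\#\fG_0)^{3/4}\le S^{3/4}.
\end{equation}
Branches have sizes in $(\tau,3m/4]$. So \eqref{eq:lift} and Lemma~\ref{lem:branches} show that $\ell_i$ agrees on $\fG_i$ with some $f_i\in\R+\cA^\tau_{k_i}$, where $k_i=\sigma_i^{3/4}(L+2)+O(E)$.

For each $T\in\fF\setminus\fG_0$, Lemma~\ref{lem:profile} gives a function $g_T$ in $\cA^\tau$ of degree $O(E)$ with $g_T(T)\ne g_T(T_*)$. Consider the product
\[
W\,\prod_{i<r}f_i\prod_{T\in\fF\setminus\fG_0}\big(g_T-g_T(T)\big).
\]
It does not vanish at $T_*$. It vanishes on $\fF\setminus\fG_0$, and it vanishes on $\fG_i\setminus\fG_{i+1}$ because $f_i$ does. Hence it detects $\mu$. It has at most $N$ factors. By Lemma~\ref{lem:product}, \eqref{eq:sum} and \eqref{eq:overhead}, it agrees on $\fF$ with a function in $\cA^\tau$ of degree at most
\[
S^{3/4}(L+2)+O(NE)+2\#H(\fF)\le S^{3/4}L+O(S^{3/4}).\qedhere
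\]
\end{proof}

We now prove the first two lemmas. Lemma~\ref{lem:isolate} does not involve trees and is proved in Appendix~\ref{sec:isolate}.

\begin{proof}[Proof of Lemma~\ref{lem:determine}]
We recover $T$ from its profile and its branch counts. The contribution of the vertices of a branch $X$ to $a_T^\varphi(s)$ is $a_X^\varphi(s)$. After subtracting these contributions, only spine vertices remain in the sum, and their subtrees have distinct sizes. So for each spine vertex $v$, in order, we know $\omega(v)$, hence also $h(v)$ and the branches attached to $v$. We also know $\sum_{u\text{ child of }v}c_U(T_u)$ for every small tree $U$.

We determine the trees $T_v$ starting from the far end of the spine. When we reach $v$, the subtrees of all its big children are known. So we know the sum of $c_U(T_u)$ over the small children $u$, for every small $U$. By \eqref{eq:triangular}, these sums determine the multiset of the subtrees of the small children. This determines $T_v$.
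\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branches}]
For $s>m/2$, a tree in $\fG$ has at most one vertex $v$ with $|T_v|=s$. The profile tells us whether there is one, and gives $\omega(v)$, $W(T_v)$ and $V(T_v)$. Hence the sequence of triples $(h(v),W(T_v),V(T_v))$ along the heavy vertices is the same for all trees in $\fG$. For a fixed height $t$, this has two consequences.
\begin{enumerate}
\item There is a number $b>\theta$ such that $W(T_u)=b$ whenever $T\in\fG$ and $u$ is a heavy child of a vertex of height $t$.
\item There is a number $a$ such that $V(T_v)=a$ whenever $T\in\fG$ and $v$ is a spine vertex of height $t$.
\end{enumerate}
The first is immediate, and so is the second if $t$ is at most the height of the last heavy vertex $v'$. If $t$ is larger, no spine vertex from $v'$ up to the parent of $v$ is a fork, since the spine would have stopped there. So $V(T_v)=V(T_{v'})$ by \eqref{eq:V}.

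We prove the lemma by induction on $t$. There is nothing to show for pairs outside $\cX$, so let $(t,X)\in\cX$. Choose $f_0\in\cA^\tau_k$ with $f_0(Y)=\mathbf 1_{Y=X}$ for all $Y$ occurring in $\cX$. Let $\fB$ be the family of subtrees $T_u$, where $T\in\fG$ and $u$ is a child of a fork of height $t$. Heights in $T_u$ are heights in $T$ minus $t$, and all trees in $\fG$ have the same fork heights. Therefore $\#H(\fB)\le\#H(\fG)\le m/\tau$. Since $W(X)\le\theta<b$, Lemma~\ref{lem:product} gives a function $f$ in $\cA^\tau$ of degree at most $k+\tau+1+2m/\tau$ such that
\[
f=f_0\,\frac{W-b}{W(X)-b}\qquad\text{on }\fB.
\]
By Lemma~\ref{lem:level}, the function $\Psi(T)=\sum_{v:\,h(v)=t}\Lambda_f(v)$ agrees on $\fG$ with an element of $\cA^\tau_{k'}$.

We now compute $\Psi(T)$ for $T\in\fG$. Only forks contribute. A fork of height $t$ off the spine lies in a branch $Y$ attached at some height $t'<t$. The total contribution of such a branch is a number $\beta_{t',Y}$ which does not depend on $T$. If there is a fork of height $t$ on the spine, each of its big children is either heavy or the root of a branch, and $f$ vanishes on the subtree of a heavy child. If there is no such fork, all the $y_{t,Y}(T)$ are zero. In both cases,
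\[
\Psi(T)=\sum_Yf(Y)\big(a-V(Y)\big)\,y_{t,Y}(T)+\sum_{t'<t}\sum_Y\beta_{t',Y}\,y_{t',Y}(T).
\]
In the first sum, the terms with $(t,Y)\notin\cX$ are constant on $\fG$. If $(t,Y)\in\cX$, then $Y\in\fB$, so $f(Y)=\mathbf 1_{Y=X}$. The first sum thus equals $(a-V(X))\,y_{t,X}(T)$ plus a constant. Moreover $a>V(X)$ by \eqref{eq:V}, because $X$ is attached to a spine fork of height $t$ in some tree of $\fG$. By induction, the second sum agrees on $\fG$ with an element of $\R+\cA^\tau_{k'}$. Solving for $y_{t,X}$ finishes the proof.
\end{proof}

\section{Examples of nearly indistinguishable trees}
\label{sec:examples}

Write $X\oplus Y$ for the tree whose root has two children, with subtrees $X$ and $Y$. Given two distinct trees $A_0$ and $B_0$ of the same size, define
\begin{equation}
\label{eq:recursion}
A_{j+1}=(A_j\oplus A_j)\oplus(B_j\oplus B_j),\qquad
B_{j+1}=(A_j\oplus B_j)\oplus(A_j\oplus B_j).
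\end{equation}
By induction, $A_j$ and $B_j$ are distinct and have the same size. A single step of \eqref{eq:recursion}, applied to two caterpillars, appears in \cite{Decks} in the study of samples listed without their multiplicities. We show that each step squares the difference between the two trees, while it multiplies their size by about four.

The reason is the following identity. Let $*$ be a symmetric bilinear map from a real vector space to itself, not necessarily associative, and let $a=e+d$ and $b=e-d$. Then $a*a$ and $b*b$ equal $e*e+d*d\pm2\,e*d$, and $a*b=e*e-d*d$. Hence
\begin{equation}
\label{eq:identity}
(a*a)*(b*b)-(a*b)*(a*b)=4\,(e*e)*(d*d)-4\,(e*d)*(e*d).
\end{equation}
The symmetry of $*$ is what fails for plane trees. Below, $F\sqcup G$ is the disjoint union of two forests, and $[F]$ is the tree obtained by joining the roots of $F$ to a new root.

\begin{lemma}
\label{lem:order}
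In either model, suppose that for each $i<k$ the sets of $i$ atoms induce the same multiset of forests in $A_0$ and in $B_0$. Then the same holds for $A_j$ and $B_j$ and each $i<2^jk$.
\end{lemma}

\begin{proof}
Let $\Phi(T)$ be the formal sum of $T[A]$ over all sets $A$ of atoms, including the empty set. Then $\Phi(X\oplus Y)=\Phi(X)*\Phi(Y)$ for a symmetric bilinear map $*$. In the vertex model it is given by $F*G=(F\sqcup G)+[F\sqcup G]$. In the leaf model it is given by $F*G=F\oplus G$, with the empty forest as a unit.

Define the order of a formal sum as the least size of a forest with nonzero coefficient. The order of $a*b$ is at least the sum of the orders of $a$ and $b$. By \eqref{eq:identity}, the order of $\Phi(A_{j+1})-\Phi(B_{j+1})$ is at least twice that of $\Phi(A_j)-\Phi(B_j)$.
\end{proof}

In the vertex model, let $\Phi_p(T)$ be the law of $T[A]$, where $A$ contains each vertex, including the root, independently with probability $p$.

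\begin{lemma}
\label{lem:tv}
Let $\delta_j$ be the total variation distance between $\Phi_p(A_j)$ and $\Phi_p(B_j)$. Then $4\delta_j\le(4\delta_0)^{2^j}$.
\end{lemma}

\begin{proof}
View laws as formal sums of forests. Then $\Phi_p(X\oplus Y)=\Phi_p(X)*\Phi_p(Y)$, where now $F*G=(1-p)(F\sqcup G)+p[F\sqcup G]$. This map satisfies $\|a*b\|_1\le\|a\|_1\|b\|_1$. Apply \eqref{eq:identity} with $a=\Phi_p(A_j)$ and $b=\Phi_p(B_j)$, so that $\|e\|_1=1$ and $\|d\|_1=\delta_j$. We get $2\delta_{j+1}\le8\delta_j^2$, that is, $4\delta_{j+1}\le(4\delta_j)^2$.
\end{proof}

\section{Non-plane trees: proofs of Theorems~\ref{th:nonplane} and~\ref{th:decks}}
\label{sec:proofs}

For a forest $F$, let $c'_F(T)$ be the number of sets of non-root vertices of $T$ which induce $F$. If $T$ has $n$ edges, knowing the law of $\cC(T,k)$ is the same as knowing $c'_F(T)$ for all $F$ with $k$ vertices. A uniform subset of a uniform sample is again uniform, so this law also gives $c'_F(T)$ for all smaller $F$.

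\begin{proof}[Proof of Theorem~\ref{th:decks}]
We begin with the upper bounds. Since $K(n)$ and $\Kb(n)$ are at most $n$, we may assume that $n$ is large. Let $T$ and $T'$ be distinct trees of size $s$, where $s=n+1$ in the vertex model and $s=n$ in the leaf model. Apply Proposition~\ref{prop:interpolation} to $\{T,T'\}$, with $S=2s$ and $j=\lceil\log_{4/3}s\rceil$. It shows that $c_U(T)\ne c_U(T')$ for some tree $U$ of size at most $k$, where $k=O(n^{3/4}\log n)$ is an integer depending only on $n$.

In the leaf model, $c_U(T)$ is determined by the law of the tree induced by $k$ leaves. In the vertex model, $c_U(T)=c'_U(T)+c'_F(T)$, where $U=[F]$, so $c_U(T)$ is determined by the law of $\cC(T,k)$. This proves both upper bounds.

For the lower bounds, choose $j\ge0$ with $4^{j+1}\le n<4^{j+2}$. In the vertex model, let $A_0$ and $B_0$ be the two trees with three vertices. Then $A_j$ and $B_j$ have $4^{j+1}-1$ vertices, and Lemma~\ref{lem:order} applies with $k=2$. Attach leaves to the roots of $[A_j]$ and $[B_j]$ until they have $n$ edges. The resulting trees are distinct, and they have the same counts $c'_F$ for all forests $F$ with fewer than $2^{j+1}$ vertices. Hence $K(n)\ge2^{j+1}>\sqrt n/2$.

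In the leaf model, let $A_0$ and $B_0$ be the two binary trees with four leaves. There is only one binary tree of each smaller size, so Lemma~\ref{lem:order} applies with $k=4$. The trees $A_j$ and $B_j$ have $4^{j+1}$ leaves. If $n>4^{j+1}$, replace them by $A_j\oplus Z$ and $B_j\oplus Z$, for any binary tree $Z$ with $n-4^{j+1}$ leaves. These are distinct, and the order of $(\Phi(A_j)-\Phi(B_j))*\Phi(Z)$ is still at least $2^{j+2}$. Hence $\Kb(n)\ge2^{j+2}>\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonplane}]
Let $k=K(n)$, and let $F$ be one of the at most $4^k$ forests with $k$ vertices. If $T'$ is a $p$-trace of $T$, then $p^{-k}c'_F(T')$ lies in $[0,(n/p)^k]$ and has mean $c'_F(T)$. Average this quantity over $\lceil12\cdot4^k(n/p)^{2k}\rceil$ traces and round to the nearest integer. By Chebyshev's inequality, the result differs from $c'_F(T)$ with probability at most $4^{-k}/3$. So with probability at least $2/3$ we find all these counts, and they determine $T$. The upper bound now follows from Theorem~\ref{th:decks}.

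For the lower bound, let $P_\ell$ be the path with $\ell$ vertices, rooted at one end. Take $A_0=P_\ell\oplus P_\ell$ and $B_0=P_{\ell-1}\oplus P_{\ell+1}$. A sample from $P_\ell$ is a path with $\operatorname{Bin}(\ell,p)$ vertices, and the total variation distance between $\operatorname{Bin}(\ell,p)$ and $\operatorname{Bin}(\ell+1,p)$ tends to zero as $\ell\to\infty$. So we can fix $\ell=\ell(p)\ge2$ such that $\delta_0\le1/8$.

The trees $A_j$ and $B_j$ have $4^j(2\ell+2)-1$ vertices. For $n\ge2\ell+2$, take the largest $j$ with $4^j(2\ell+2)\le n$, so that $2^j\ge\sqrt{n/(8\ell+8)}$. Attach leaves to the roots of $[A_j]$ and $[B_j]$ until they have $n$ edges. The $p$-traces of these two distinct trees are within total variation distance $\delta_j$. If $N$ traces identify each of them with probability at least $2/3$, then $N\delta_j\ge1/3$. By Lemma~\ref{lem:tv}, this forces $N\ge2^{2^j}\ge\exp(c\sqrt n)$.
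\end{proof}

\begin{remark}
The exponent $3/4$ enters in two separate places: in Lemma~\ref{lem:isolate}, and in the balance \eqref{eq:overhead} between the number of fork heights and the cost of comparing profiles. Both would have to be improved in order to lower it by this method. We do not know whether the examples of Section~\ref{sec:examples} are essentially the worst ones, that is, whether $K(n)=n^{1/2+o(1)}$.
\end{remark}

\appendix

\section{Isolating a vector: proof of Lemma~\ref{lem:isolate}}
\label{sec:isolate}

Call the passage from $R_i$ to $R_{i+1}$ a \emph{step}, and $\sigma(R_i)^{3/4}$ its \emph{cost}. We use induction on $N$, the case $N=1$ being trivial. Subtract from each coordinate its minimum on $R$, and discard the constant coordinates. This preserves the hypothesis and all costs.

Let $s_x=\sum_{y\in R}y_x$, and choose a coordinate $x$ for which $s=s_x$ is minimal. Summing the hypothesis over $R$ gives
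\begin{equation}
\label{eq:sigma}
\sum_{x'}w_{x'}s_{x'}\le N,\qquad\text{hence}\qquad\sigma:=\sigma(R)\le N/s.
\end{equation}
Let $q\ge2$ be the number of values of the coordinate $x$ on $R$. By removing one value at a time, we can reach any level set of this coordinate in $q-1$ steps, each of cost at most $(N/s)^{3/4}$.

Suppose that some level set is a single vector. Since $s\ge q(q-1)/2$ and $8(q-1)\le q^3$, we have $(q-1)s^{-3/4}\le1$, and we are done.

We may therefore assume that, for every coordinate with minimal $s_x$, all level sets have at least two elements. Then $s\ge q(q-1)$. Pass to a smallest level set of $x$, which has $N'\le N/q$ elements, and apply the induction hypothesis. This succeeds if
\begin{equation}
\label{eq:test}
(q-1)s^{-3/4}+(N'/N)^{3/4}\le1.
\end{equation}
For $q\ge3$, the left side is at most $((q-1)^{1/4}+1)q^{-3/4}$. This is less than $0.97$ for $q=3$, and at most $2q^{-1/2}\le1$ for $q\ge4$. For $q=2$ and $s\ge4$, the left side is at most $4^{-3/4}+2^{-3/4}<0.95$. There remain the cases $q=2$ and $s\in\{2,3\}$. In both, the coordinate $x$ is the indicator of a set of $s$ vectors, and $N\ge s+2$.

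\emph{Case $s=3$.} If $N\ne6$, then $N'/N\le3/7$, and \eqref{eq:test} holds because $3^{-3/4}+(3/7)^{3/4}<0.97$.

If $N=6$, then $\sigma\le2$, and one step of cost at most $2^{3/4}$ leads to a set $R'$ of three vectors. If some coordinate takes exactly two values on $R'$, one more step of cost at most $2^{3/4}$ isolates a vector. Otherwise, every coordinate which is not constant on $R'$ has sum at least $3$ over $R'$. Then $\sigma(R')\le1$, and two steps of cost at most $1$ suffice. In both cases, the total cost is at most $2^{3/4}+2<6^{3/4}$.

\emph{Case $s=2$.} Every coordinate with sum $2$ is the indicator of a pair of vectors. These pairs are the edges of a graph on $R$. Give each edge the total weight of the coordinates which indicate it. If the graph contains a triangle, a signed sum of the three indicators is nonzero at exactly one vector, so a single step suffices. Otherwise, by Mantel's theorem, there are at most $\lfloor N^2/4\rfloor$ edges.

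Let $R'$ be an edge of maximal weight $a$, and put $\sigma'=\sigma(R')$. One step leads to $R'$ and a second isolates a vector. By concavity, the total cost is at most $2^{1/4}(\sigma+\sigma')^{3/4}$. Since $2(11/14)^3<1$, it is enough to show that
\begin{equation}
\label{eq:last}
\sigma+\sigma'\le11N/14.
\end{equation}
The coordinates which indicate $R'$ equal $1$ at both of its vectors, so
\[
\sigma'\le2-2a\qquad\text{and}\qquad\sigma'\le\sigma-a.
\]
Every coordinate which does not indicate an edge has sum at least $3$. So \eqref{eq:sigma} gives
\[
\sigma\le N/2\qquad\text{and}\qquad3\sigma\le N+\lfloor N^2/4\rfloor a.
\]
Combining these four inequalities, we obtain
\[
\sigma+\sigma'\le
\begin{cases}
\tfrac13\min(10-2a,\,8+5a)\le22/7&\text{if }N=4,\\
11/3&\text{if }N=5,\\
\min(5-2a,\,4+a)\le13/3&\text{if }N=6,\\
N/2+2&\text{if }N\ge7.
\end{cases}
\]
Each of these bounds is at most $11N/14$. This proves \eqref{eq:last} and the lemma.\qed

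\begin{thebibliography}{99}

\bibitem{BKKM}
T.~Batu, S.~Kannan, S.~Khanna and A.~McGregor.
Reconstructing strings from random traces.
In \emph{Proceedings of the 15th ACM--SIAM Symposium on Discrete Algorithms}, 910--918, 2004.

\bibitem{BEK}
P.~Borwein, T.~Erd\'elyi and G.~K\'os.
Littlewood-type problems on $[0,1]$.
\emph{Proc. London Math. Soc.} 79 (1999), 22--46.

\bibitem{BR}
T.~Brailovskaya and M.~Z. R\'acz.
Tree trace reconstruction using subtraces.
\emph{J. Appl. Probab.} 60 (2023), 629--641.

\bibitem{BVW}
A.~Burudgunte, P.~Valiant and H.~Wang.
Quasipolynomial trace reconstruction.
arXiv:2607.04073, 2026.

\bibitem{Decks}
A.~Clifton, \'E.~Czabarka, A.~Dossou-Olory, K.~Liu, S.~Loeb, U.~Okur, L.~Sz\'ekely and K.~Wicke.
Decks of rooted binary trees.
arXiv:2311.02255, 2023.

\bibitem{DRR}
S.~Davies, M.~Z. R\'acz and C.~Rashtchian.
Reconstructing trees from traces.
\emph{Ann. Appl. Probab.} 31 (2021), 2772--2810.

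\bibitem{GGY}
V.~Gandikota, A.~Grootveld and H.~Yang.
Degree sequence reconstruction from subgraph traces.
arXiv:2609.09397, 2026.

\bibitem{GJST}
C.~Groenland, T.~Johnston, A.~Scott and J.~Tan.
Reconstruction from smaller cards.
arXiv:2103.13359, 2021.

\bibitem{HM}
O.~H\'enard and P.~Maillard.
On trees invariant under edge contraction.
arXiv:1403.5491, 2014.

\bibitem{KR}
I.~Krasikov and Y.~Roditty.
On a reconstruction problem for sequences.
\emph{J. Combin. Theory Ser. A} 77 (1997), 344--348.

\bibitem{Mar}
T.~Maranzatto.
Reconstructing arbitrary trees from traces in the tree edit distance model.
arXiv:2102.03173, 2021.

\bibitem{MS}
A.~McGregor and R.~Sengupta.
Graph reconstruction from random subgraphs.
In \emph{49th International Colloquium on Automata, Languages, and Programming}, 2022.

\bibitem{OAlow}
OpenAI.
Quantitative lower bounds for trace reconstruction.
Preprint, \url{github.com/openai/math}, September 2026.

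\bibitem{OAup}
OpenAI.
A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction.
Preprint, \url{github.com/openai/math}, October 2026.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. System Sci.} 26 (1983), 362--391.

\end{thebibliography}

\end{document}
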